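\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Ex}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title{\bf Success and Failure of Pocock and Simon's Minimization: Transience, Unbounded Variance Inflation, and Many Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Minimization is a standard way of balancing prognostic factors in clinical trials. It is expected to keep the marginal imbalances bounded, and to balance other functions of the factors about as well as complete randomization does. We show that both expectations can fail, whatever the allocation function. With the range as the imbalance measure, there is a fixed covariate distribution for which the marginal and overall imbalances grow linearly in the sample size $n$ with positive probability. This cannot happen when the absolute imbalances are raised to a power greater than one. With the variance as the measure, the variance inflation of within-stratum imbalances is unbounded over covariate distributions. The asymptotic type I error rates of the $t$-test and of the analysis of covariance can therefore be arbitrarily close to one. For all but a discrete set of biased coins, two independent factors suffice. We also prove positive results. The range procedure with a biased coin is positive recurrent when the factors are independent. When all strata are equally likely, the inflation factor is at most four for every $n$. If the number $K$ of factors also grows, with $K=o(n)$, a central limit theorem holds with an explicit variance.
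\end{abstract}

\section{Introduction}

A clinical trial with several prognostic factors soon has too many strata for stratified randomization. The minimization procedure of \citet{Taves1974} and \citet{PS1975} balances only the margins. Each new patient is sent, with a biased coin, to the treatment that gives the smaller total marginal imbalance. The procedure was used for decades on the strength of simulations \citep{RS2008}. Following \citet{HuHu2012}, a theory based on Markov chains was developed by \citet{Ma2015} and \citet{HuZhang2020}, and was extended to general covariate features by \citet{Ma2024} and \citet{Zhang2023}. In this theory the marginal imbalances are $O_P(1)$, and the imbalance $\sum_{i\le n}(2T_i-1)m(X_i)$ of any function $m$ of the factors is asymptotically normal with variance $n\vec\sigma_m^2$. Three basic questions have remained.

The first is whether the margins are balanced at all. The theory treats the sum of the squared marginal imbalances, known as the variance measure. The sum of their absolute values, known as the range measure, is also part of the original proposal and is in common use. \citet{JGK2022} note that simulations suggest the same behavior for it. We know of no earlier proof or counterexample.

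The second is how large $\vec\sigma_m^2$ can be. The classical tests control the type I error rate when $\vec\sigma_m^2\le\Var(m(X))$ for all $m$, and \citet{Zhang2023} leaves open when this holds. \citet{JGK2022} conclude, partly by simulation, that it holds for biased coins with bias at least $0.8$; see also \citet{KJG2026} for independent factors. \citet{Zhao2022} observe a small inflation in simulations with weaker coins. For a procedure that balances one continuous feature $\psi$, \citet{ZhaoHu2026} prove that the worst ratio is $\Ex\psi^2/(\Ex|\psi|)^2$. That inflation comes from the variation of $|\psi|$, whereas the feature vectors of minimization all have the same length. Concern about inflation has led to new procedures \citep{Zhang2026,TaoZhang2026b}, but its possible size under minimization itself has not been determined.

The third concerns many factors, which is the situation minimization is meant for. \citet{TaoZhang2026a} bound the imbalance of the specified features when their number diverges. For the class of procedures that contains minimization, they leave the behavior of other functions as an open problem.

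In this paper we answer the first two questions and solve the third for equally likely strata. Under the range measure the marginal imbalances can be of order $n$. Under the variance measure the ratio $\vec\sigma_m^2/\Var(m(X))$ has no upper bound. No choice of the allocation function removes either failure. With a biased coin the first failure requires dependent factors, and the second always requires unequal prevalences.

The procedure, the theorems and the examples are given in Section \ref{sec:two}. The consequences for the analysis of a trial are given in Section \ref{sec:test}. The proofs are in the Appendix.

\section{Minimization for Two Treatments}\label{sec:two}

\subsection{Framework}

There are $K\ge2$ factors, and factor $k$ has levels $1,\ldots,L_k$, where $L_k\ge2$. A stratum is a vector $x=(x_1,\ldots,x_K)$ of levels. Unit $i$ belongs to stratum $X_i$ and receives the assignment $T_i\in\{0,1\}$. Put $\eps_i=2T_i-1$ and $\phi(x)=(1\{x_k=l\})_{k,l}$. The marginal imbalances, the overall imbalance and the imbalance of a function $m$ are
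$$
\Lambda_n=(D_n(k,l))_{k,l}=\sum_{i=1}^n\eps_i\phi(X_i),\qquad D_n=\sum_{i=1}^n\eps_i,\qquad S_n(m)=\sum_{i=1}^n\eps_im(X_i).
$$
For weights $w_k>0$ and an exponent $r\ge1$, the imbalance measure is
$$
F(\Lambda_n)=\sum_{k=1}^Kw_k\sum_{l=1}^{L_k}|D_n(k,l)|^r .
$$
The range measure is the case $r=1$ and the variance measure is the case $r=2$. Starting from $\Lambda_0=0$, unit $n$ is assigned as follows.
\begin{enumerate}
\item[(1)] Observe $X_n$ and compute $Imb_n^{\pm}=F(\Lambda_{n-1}\pm\phi(X_n))$.
\item[(2)] Given the past and $X_n$, set $T_n=1$ with probability $\ell(Imb_n^+-Imb_n^-)$.
\end{enumerate}
The following assumptions are in force throughout.

\begin{assumption}
The strata $X_1,X_2,\ldots$ are independent copies of a vector $X$ with law $\mu$.
\end{assumption}

\begin{assumption}\label{asm:ell}
The allocation function $\ell$ is non-increasing, $\ell(-s)=1-\ell(s)$, and $\rho=\ell(-\infty)$ lies in $(1/2,1)$.
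\end{assumption}

Assumption \ref{asm:ell} describes the class of allocation functions studied by \citet{Zhang2023}. We write $\beta=2\rho-1$. The biased coin of \citet{Efron1971} is $\ell_\rho(s)=(1-\beta\sgn s)/2$. We say that $\mu$ has \emph{full support} if every stratum has positive probability.

A function of the form $\sum_kf_k(x_k)$ is called \emph{additive}. We write $\|m\|_\mu^2=\Ex|m(X)|^2$, and $m^\perp$ for $m$ minus its orthogonal projection on the additive functions. For $r=2$, Theorems 2.2 and 2.3 of \citet{Zhang2023} state that
\begin{equation}\label{eq:clt}
n^{-1/2}S_n(m)\overset{D}\to N(0,\vec\sigma_m^2),\qquad n^{-1}\Ex S_n(m)^2\to\vec\sigma_m^2,
\end{equation}
and that $\vec\sigma_m=0$ exactly for additive $m$. In particular $\vec\sigma_m=\vec\sigma_{m^\perp}$. Under complete randomization, $\Ex S_n(m)^2=n\|m\|_\mu^2$.

\subsection{Theoretical Properties}

We begin with the margins.

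\begin{theorem}\label{thm:stable}
Let the weights be arbitrary.
\begin{enumerate}
\item[(i)] If $r>1$, then for every $\mu$ there is a $\lambda>0$ with $\sup_n\Ex e^{\lambda\|\Lambda_n\|}<\infty$.
\item[(ii)] If $r=1$, $\ell=\ell_\rho$ and the factors are independent, then $\{\Lambda_n\}$ is positive recurrent. In particular $\Lambda_n=O_P(1)$.
\end{enumerate}
\end{theorem}

Part (i) extends the known drift argument for $r=2$. The next theorem shows that it is sharp, and that independence cannot be dropped from part (ii).

\begin{theorem}\label{thm:range}
Let $r=1$. For every allocation function there are an integer $M$ and a law $\mu$ of ten binary factors, with full support, for which the following holds with the weights $M(6,3,1,\ldots,1)$. On an event of positive probability,
$$
D_n/n,\qquad D_n(k,1)/n,\qquad -D_n(k,2)/n\qquad(3\le k\le10)
$$
all converge to positive constants. In particular $\{\Lambda_n\}$ is transient. For every biased coin $\ell_\rho$ one can take $M=1$.
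\end{theorem}

\begin{remark}
Thus the exponent $r\ge1$ guarantees bounded margins for all covariate laws if and only if $r>1$. An integer weight is the same as a repeated factor. Hence the failure also occurs with unit weights and $17M$ binary factors, if full support is not required.
\end{remark}

We turn to the variance measure, for which the margins are always balanced.

\begin{theorem}\label{thm:inflation}
Let $r=2$ and $w_k\equiv1$. In each of the two cases below there are a constant $c>0$ and a stratum, with indicator $m$, such that
\begin{gather}
\vec\sigma_m^2\ge c/\delta\quad\text{under $\mu_\delta$, for all small $\delta>0$},\label{eq:infl}\\
\liminf_{n\to\infty}\Prob_{\mu_{1/n}}\big(|S_n(m)|\ge cn,\ |D_n|\le\sqrt n\big)>0.\label{eq:linear}
\end{gather}
\begin{enumerate}
\item[(i)] The allocation function is arbitrary. There are $6M$ factors with three levels, where $M$ depends on $\ell$ and equals $1$ for every biased coin. The laws $\mu_\delta$ are those of Example \ref{ex:six} and have full support.
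\item[(ii)] There are two independent factors, whose levels have the probabilities
$$(1-p,\ p)\qquad\text{and}\qquad\big((1-\delta)(1-q),\ (1-\delta)q,\ \delta\big)$$
under $\mu_\delta$, and $\ell=\ell_\rho$. Here $\rho$ is any number outside an exceptional set that is finite in $[\rho_0,1)$ for every $\rho_0>1/2$. For each such $\rho$, almost every $(p,q)\in(0,1)^2$ is allowed.
\end{enumerate}
\end{theorem}

\begin{remark}
Since $\Var(m(X))\le1/4$, the inflation is unbounded. In particular, the largest eigenvalue of the limiting covariance matrix of the normalized within-stratum imbalances, which \citet{JGK2022} found to be below one in simulations with $\rho\ge0.8$, is unbounded for every $\rho$. By \eqref{eq:linear}, the worst case of $|S_n(m)|$ over covariate laws has the largest possible order $n$, compared with $\sqrt n$ under complete randomization.
\end{remark}

Equal prevalence changes the picture.

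\begin{theorem}\label{thm:uniform}
Suppose that all strata are equally likely.
\begin{enumerate}
\item[(i)] For all $r\ge1$, all weights, all $n$ and all $m$ with $\Ex m(X)=0$,
$$\Ex S_n(m)^2\le4n\|m\|_\mu^2 .$$
\item[(ii)] Let $r=2$, $w_k\equiv1$ and $L_k\equiv L$. If $L=2$, assume that $m$ is orthogonal to the single function $(-1)^{x_1+\cdots+x_K}$. Then for all $n$ and $K$,
\begin{equation}\label{eq:manyK}
\Big|\big(n^{-1}\Ex S_n(m)^2\big)^{1/2}-\|m^\perp\|_\mu\Big|
\le C\sqrt{\frac{\log K}{K}}\,\|m^\perp\|_\mu+C\sqrt{\frac Kn}\,\|m-m^\perp\|_\mu ,
\end{equation}
where $C$ depends only on $\ell$ and $L$.
\item[(iii)] In the setting of (ii), fix $\ell$ and $L$, and let $K=K_n\to\infty$ with $K_n=o(n)$. Suppose that $\|m_n\|_\mu$ is bounded, that $\{m_n^\perp(X)^2\}$ is uniformly integrable, and that $\|m_n^\perp\|_\mu\to\sigma$. Then $n^{-1/2}S_n(m_n)\overset D\to N(0,\sigma^2)$.
\end{enumerate}
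\end{theorem}

\begin{remark}
Letting $n\to\infty$ in \eqref{eq:manyK} gives
$$\vec\sigma_m^2=\big(1+O(\sqrt{\log K/K})\big)\|m^\perp\|_\mu^2 .$$
So, with many factors, minimization removes the additive part of $m$ and treats the rest as complete randomization would. In part (iii) the number of strata may be far larger than $n$. We do not claim that the constant $4$ or the rate $\sqrt{\log K/K}$ is optimal. Whether (ii) extends to independent factors with unequal prevalences bounded away from zero is left open.
\end{remark}

\subsection{Examples}

The following constructions give Theorems \ref{thm:range} and \ref{thm:inflation}.

\begin{example}\label{ex:range}
Take $r=1$ and ten binary factors with weights $(6,3,1,\ldots,1)$. Then $Imb_n^+-Imb_n^-$ is twice the \emph{score} $\sum_kw_k\sgn D_{n-1}(k,x_k)$ of the new unit. Draw the cell $(x_1,x_2)$ with probability proportional to the mass in the table, where $\theta>0$ is chosen in the proof. Then put a uniformly chosen set of $j$ of the factors $3,\ldots,10$ at level $1$, and the others at level $2$.
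$$
\begin{array}{c|cccl}
(x_1,x_2)&\text{mass}&j&\text{score}&\text{negative if and only if}\\\hline
(1,1)&1&6&6\sgn\eta_1+3\sgn\eta_2+4&\eta_1<0,\ \eta_2\le0\\
(1,2)&2&5&6\sgn\eta_1+5&\eta_1<0\\
(2,1)&2&2&3\sgn\eta_2+2&\eta_2<0\\
(2,2)&\theta&0&1&\text{never}
\end{array}
$$
Here $\eta_1=D(1,1)$ and $\eta_2=D(2,1)$, and the scores are computed in the cone
\begin{equation}\label{eq:cone}
D(1,2)>0,\qquad D(2,2)>0,\qquad D(k,1)>0>D(k,2)\quad(3\le k\le10).
\end{equation}
The procedure keeps $\eta_1$ and $\eta_2$ near zero. The corrections that it makes to do so push the other margins ever deeper into the cone, and the range measure takes no account of how large they have become.
\end{example}

\begin{example}\label{ex:six}
Take $6M$ factors with three levels. For $i,j\in\{1,2\}$, let $x^{ij}$ be the stratum whose first $3M$ factors are at level $i$ and whose last $3M$ factors are at level $j$. Let $\mu_0$ give a small fixed mass to $x^{22}$ and share the rest equally among $x^{11},x^{12},x^{21}$. Let $\mu_1$ be uniform on all strata, $\mu_\delta=(1-\delta)\mu_0+\delta\mu_1$, and $m(x)=1\{x=x^{22}\}$.
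\end{example}

\begin{example}\label{ex:two}
In Theorem \ref{thm:inflation}(ii), take $m(x)=1\{x=(2,2)\}$. After one unit at the rare level, the four common margins cannot all be zero, and this remains so until the next rare unit. The procedure passes the surplus from one margin to another, more often in one direction around the $2\times2$ table than in the other. The within-stratum imbalances therefore drift linearly for a time of order $1/\delta$.

This resembles the shift found by \citet{Liu2025} under unequal allocation. Here the procedure is symmetric, and a single unit breaks the symmetry. In the limiting case computed in the Appendix, the drift is about $0.013$ per unit in stratum $(2,2)$, so a large trial is needed to see it in this smallest example.
\end{example}

\section{Test for Treatment Effect}\label{sec:test}

Suppose that $Y_i=\tau T_i+m(X_i)+e_i$. The errors $e_i$ are i.i.d.\ with mean zero and variance $\sigma_e^2\in(0,\infty)$, and are independent of the covariates and assignments. Let $\widehat\tau_n$ be the difference of the two sample means. Let $\mathcal T_n$ be the usual $t$-statistic for $\tau$ in the least squares regression on an intercept, $T_i$, and a fixed non-collinear set of level indicators. The empty set gives the two-sample $t$-test. A maximal set gives the analysis of covariance with all main effects.

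For $r=2$ and $\tau=0$, Theorem 3.1 of \citet{Zhang2023} gives
\begin{equation}\label{eq:test}
\mathcal T_n\overset D\to N\Big(0,\ \frac{\sigma_e^2+\vec\sigma_m^2}{\sigma_e^2+\|\widetilde m\|_\mu^2}\Big),
\end{equation}
where $\widetilde m$ is the residual of $m$ after projection on the intercept and the chosen indicators. Let $u$ be the upper $\alpha/2$ quantile of the standard normal distribution $\Phi$. The asymptotic type I error rate is $\alpha_\infty=\lim_n\Prob(|\mathcal T_n|\ge u)$.

\begin{theorem}\label{thm:test}
\begin{enumerate}
\item[(i)] In the setting of Theorem \ref{thm:range}, $\widehat\tau_n$ is inconsistent for $m(x)=1\{x_3=1\}$.
\item[(ii)] In the setting of Theorem \ref{thm:inflation}, $\alpha_\infty\to1$ as $\delta\to0$, whichever main effects are fitted. Moreover, $\liminf_n\sup_\mu\Prob_\mu(|\widehat\tau_n-\tau|\ge c)>0$ for some $c>0$.
\item[(iii)] If all strata are equally likely and $r=2$, then $\alpha_\infty\le2\Phi(-u/2)$. In the setting of Theorem \ref{thm:uniform}(ii), the analysis with all main effects has $|\alpha_\infty-\alpha|\le C\sqrt{\log K/K}$, uniformly in $m$ and $\sigma_e$.
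\end{enumerate}
\end{theorem}

Adjusting for the minimization factors as main effects is thus asymptotically justified, without an additive model, when there are many factors and equally likely strata. In general it gives no protection.

\appendix
\section{Proofs of Main Results}

\subsection{Preliminary Lemmas}

The letters $c$ and $C$ denote positive constants that may change from line to line. The \emph{drift} of a function $V$ under a transition kernel $P$ is $PV-V$. The vectors $\phi(x)$ generate the lattice $\LL$ of integer vectors for which $\sum_lD(k,l)$ does not depend on $k$. Each assignment has probability at least $1-\rho$. So $\{\Lambda_n\}$ is irreducible on the lattice generated by $\{\phi(x):\mu(x)>0\}$, and its period is at most two. We write
$$b(x)=b_\Lambda(x)=\Ex[\eps_{n+1}\mid\Lambda_n=\Lambda,\ X_{n+1}=x].$$

The first lemma collects standard facts; for the perturbation series see \citet{Kartashov1996}. Consider a chain on a translate of a lattice. In state $y$ it draws a label $u$ from a finite set with probability $Q(y,u)$, and makes a jump that depends only on $u$. In our applications the label is $(X_n,\eps_n)$.

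\begin{lemma}\label{lem:markov}
Suppose that some state is accessible from every state. Suppose that $V\ge1$ has finite sublevel sets, changes by a bounded factor under the jump of each label, and satisfies $PV\le(1-c)V+C$.

Then there is a unique invariant law $\pi$, and $\pi V<\infty$. From every starting state, averages of bounded functions of the state and the label converge a.s.\ to their stationary means. The operator $Z=(I-P+1\otimes\pi)^{-1}$ is bounded in the norm $\sup|f|/V$.

If $\sup|Q'-Q|$ is small, the kernel $P'$ defined by $Q'$ also satisfies a drift inequality of this form, and its unique invariant law is
$$\pi'=\pi\sum_{j\ge0}\big((P'-P)Z\big)^j .$$
In particular, stationary means of bounded functions are continuous in $Q$, and are real analytic in parameters on which $Q$ depends polynomially with bounded coefficients.
\end{lemma}

\begin{proof}
The kernel $(I+P)/2$ is $\psi$-irreducible and aperiodic, and finite sets are small for it. By Theorem 16.0.1 of \citet{MT2009}, its powers converge geometrically to $1\otimes\pi$ in the stated norm. This gives $\pi$ and the bounded inverse $Z$. The accessible state is reached a.s., so the ergodic theorem applies from every start.

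The operator norm of $P'-P$ is at most $C\sup|Q'-Q|$. Hence $P'$ satisfies the drift inequality, it has an invariant law, and each invariant law $\pi'$ has $\pi'V<\infty$. Multiplying $\pi'(I-P+1\otimes\pi)=\pi+\pi'(P'-P)$ by $Z$ gives $\pi'=\pi+\pi'(P'-P)Z$. Iteration gives the series.
\end{proof}

\begin{lemma}\label{lem:drift}
Let $r>1$, and let $E$ be the linear span of $\{\phi(x):\mu(x)>0\}$. For small $\lambda>0$, the function $V=\exp(\lambda F^{1/r})$ satisfies $PV\le(1-c)V+C$ at every point of $E$. This also holds for the biased coin with $\rho=1$.
\end{lemma}

\begin{proof}
Put $F_\pm=F(y\pm\phi(x))$ and $\Delta_x=F_+-F_-$. Given the stratum $x$, the expected increment of $F$ is
$$\tfrac12(F_++F_-)-F(y)+\big(\ell(\Delta_x)-\tfrac12\big)\Delta_x .$$
The last term is never positive. The gradient of $F$ is continuous and homogeneous of degree $r-1$, so $F_\pm-F(y)=\pm\langle\nabla F(y),\phi(x)\rangle+o(\|y\|^{r-1})$ as $\|y\|\to\infty$.

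A point $y\in E$ is a combination of the $\phi(x)$ with $\mu(x)>0$, with coefficients $O(\|y\|)$. Also $\langle\nabla F(y),y\rangle=rF(y)$. Hence, for large $y$, one of these strata has $|\Delta_x|\ge c\|y\|^{r-1}$. The drift of $F$ is therefore at most $-c\|y\|^{r-1}$ for large $y$.

By concavity, the norm $F^{1/r}$ has drift at most $-c$ for large $y$. Its increments are bounded, so the inequality $e^s\le1+s+s^2$ for $|s|\le1$ completes the proof.
\end{proof}

When $r=2$ and $w_k\equiv1$, the argument of $\ell$ is $4s(x)$, where $s(x)=\langle\Lambda,\phi(x)\rangle$. The drift of $\|\Lambda\|^2$ is then
\begin{equation}\label{eq:quad}
K+2\sum_x\mu(x)b(x)s(x)\le K+C-c\sum_x\mu(x)|s(x)|,
\end{equation}
where $c$ and $C$ depend only on $\ell$.

\subsection{Proofs of the Properties of the Margins}

\begin{proof}[Proof of Theorem \ref{thm:stable}]
Part (i) follows from Lemma \ref{lem:drift}. For part (ii), discard the levels of probability zero. Let $p_{kl}$ be the probability of level $l$ of factor $k$, and put $y_{kl}=D(k,l)/p_{kl}$. We have $b(x)=-\beta\sgn\big(\sum_kw_k\sgn D(k,x_k)\big)$.

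{\sl Step 1.} The drift of $y_{kl}$ is $\bar b_k(l)$, the mean of $b(X)$ given that factor $k$ is at level $l$. By independence, $\bar b_k(l)$ is, for fixed $k$, a non-increasing function of $\sgn y_{kl}$. So $R=\sum_k\sum_{l,l'}(y_{kl}-y_{kl'})^2$ has drift at most $C-2W$, where
$$W=\sum_k\sum_{l,l'}|y_{kl}-y_{kl'}|\,|\bar b_k(l)-\bar b_k(l')| .$$
We claim that
\begin{equation}\label{eq:pivot}
W\ge ct\quad\text{if $b(x)\ne b(x')$ and $D(k,x_k)\ge t>0$ for all $k$ with $x_k\ne x_k'$.}
\end{equation}
Change $x$ into $x'$ one coordinate at a time. At some coordinate $k$ the value of $b$ changes, so $D(k,x_k')\le0$. Replacing $x_k$ by $x_k'$ then never decreases $b$, whatever the other levels are, and for one choice of them it increases $b$ by at least $\beta$. Thus $\bar b_k(x_k')-\bar b_k(x_k)\ge\beta\min_x\mu(x)$, which proves \eqref{eq:pivot}.

{\sl Step 2.} If the overall imbalance $D$ is positive, choose $x$ with $D(k,x_k)\ge D/L_k$ for all $k$. Then $b(x)=-\beta$. Either $b\equiv-\beta$, in which case $D^2$ has drift $1-2\beta D$, or $W\ge cD$ by \eqref{eq:pivot}. The case $D<0$ is symmetric, and the drift of $D^2$ never exceeds $1+2|D|$. So for a large constant $A$, the function $V=AR+D^2$ satisfies
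\begin{equation}\label{eq:V}
PV-V\le C-c|D|-W .
\end{equation}
In particular the drift is at most $-1$ when $|D|$ exceeds some $t_0$.

{\sl Step 3.} We choose $t_0<t_1<\cdots<t_K$ successively. Put $M_k=\max_l|D(k,l)|$, and consider a state with $|D|\le t_0$ and $\max_kM_k>t_K$. One of the $K$ intervals $(t_j,t_{j+1}]$ contains no $M_k$. Let $J=\{k:M_k>t_{j+1}\}$, which is not empty.

There is a sequence of $N\le N_j$ steps that brings $D$ and all margins of the factors outside $J$ to zero. It has probability at least $c_j>0$. Here $N_j$ and $c_j$ depend only on $t_j$. At the resulting state, each factor $k\in J$ has one margin of at least $(t_{j+1}-N_j)/L_k$ and one negative margin, provided that $t_{j+1}>N_j$. Let $x$ use the former levels and $x'$ the latter, with $x=x'$ outside $J$. Then $b(x)=-\beta$ and $b(x')=\beta$. By \eqref{eq:pivot} and \eqref{eq:V}, at the original state,
$$P^{N+1}V-V\le C(N_j+1)-c\,c_j(t_{j+1}-N_j)\le-1$$
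if $t_{j+1}$ is large enough.

Thus, outside a finite set, $V\ge0$ decreases in mean by at least one over a bounded number of steps that depends on the state. An irreducible chain with bounded jumps and this property is positive recurrent \citep[Theorem 2.2.4]{FMM1995}.
\end{proof}

The next proof uses the method of induced chains \citep{FMM1995}. The phenomenon has an analogue in queueing, where schedulers that see only which queues are non-empty can be unstable \citep{McKeown1999}.

\begin{proof}[Proof of Theorem \ref{thm:range}]
Start with Example \ref{ex:range} and the coin $\ell_\rho$, where $\rho=\ell(-\infty)$. Define the \emph{frozen} procedure by always giving the eighteen margins in \eqref{eq:cone} the signs shown there, whatever their true values. It agrees with the true procedure as long as the state is in the cone.

{\sl Step 1.} Under the frozen procedure, $(\eta_1,\eta_2)$ is an irreducible Markov chain on $\mathbb Z^2$. When $\eta_1\ne0$, the cell $(1,2)$ pushes it towards zero, and the only other cell that moves it has half the mass. So $|\eta_1|$ has drift at most $-\beta/(5+\theta)$ there. The same holds for $|\eta_2|$. Lemma \ref{lem:markov} applies with $V=e^{\lambda|\eta_1|}+e^{\lambda|\eta_2|}$.

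The invariant law $\pi$ does not depend on $\theta$, because the cell $(2,2)$ does not move the chain. By irreducibility, $\gamma=\pi(\eta_1<0<\eta_2)$ is positive. We set $\theta=5\gamma/4$.

{\sl Step 2.} Let $v_{ij}$ be the a.s.\ limit of the imbalance in the cell $(i,j)$ divided by $n$. Since $\eta_1$ and $\eta_2$ are recurrent, $v_{12}=v_{21}=-v_{11}$. Call this number $v$. No score in the table vanishes, so
$$
v_{12}=\frac{2\beta}{5+\theta}\big(2\pi(\eta_1<0)-1\big),\qquad
v_{11}=\frac{\beta}{5+\theta}\big(2\pi(\eta_1<0,\eta_2\le0)-1\big).
$$
Hence $\frac32v=\frac12v_{12}-v_{11}=2\beta\gamma/(5+\theta)>0$, and $v_{22}=-\beta\theta/(5+\theta)=-\frac{15}{16}v$.

It follows that $D_n/n$, $D_n(1,2)/n$ and $D_n(2,2)/n$ tend to $v/16$. Given the cell and the past, the assignment is independent of which $j$ factors are at level $1$. So for $k\ge3$,
$$
\frac{D_n(k,1)}n\to\frac{6v_{11}+5v_{12}+2v_{21}}8=\frac v8,\qquad \frac{D_n(k,2)}n\to\frac v{16}-\frac v8=-\frac v{16}.
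$$
All eighteen limits have the signs in \eqref{eq:cone}.

{\sl Step 3.} Mix $\mu$ with a small multiple of the uniform law. For a general $\ell$, multiply the weights by $M$. The allocation probability is then $\ell(2Ms)$, where $s$ is the integer score, and $\ell(2Ms)\to\ell_\rho(s)$ uniformly in $s\in\mathbb Z$ as $M\to\infty$. By Lemma \ref{lem:markov}, the limits in Step 2 keep their signs under both changes.

Consequently there is an integer $R$ such that, with probability at least $1/2$, the frozen procedure started with $\eta_1=\eta_2=0$ never displaces any of the eighteen margins by $R$ or more against its sign in \eqref{eq:cone}. By irreducibility, the true chain has a positive probability of reaching the point of $\LL$ given by
$$\eta_1=\eta_2=0,\qquad D(1,2)=D(2,2)=R,\qquad D(k,1)=2R,\quad D(k,2)=-R\quad(k\ge3).$$
From there, with probability at least $1/2$, it stays in the cone and agrees with the frozen procedure forever.
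\end{proof}

\subsection{Proof of the Unbounded Inflation}

In this subsection $r=2$ and $w_k\equiv1$. Let $\mu_0$ be a law on the strata. Let $\LL_0$ be the lattice generated by $\{\phi(x):\mu_0(x)>0\}$, and $\Pi$ the orthogonal projection on its span. Under $\mu_0$ the allocation probabilities depend only on $\Pi\Lambda_n$. If the procedure starts at $y\in\LL$, then $\Pi\Lambda_n$ is an irreducible chain on $\Pi y+\LL_0$. By Lemmas \ref{lem:markov} and \ref{lem:drift}, $S_n(m)/n$ converges a.s.\ to a constant $J(y)$, which depends only on this coset.

\begin{lemma}\label{lem:rare}
Suppose that $J(y)\ne0$ for some $y\in\LL$, and that $\mu_\delta=(1-\delta)\mu_0+\delta\mu_1$ has full support for $0<\delta<1$. Then \eqref{eq:infl} and \eqref{eq:linear} hold.
\end{lemma}

\begin{proof}
Generate each unit by declaring it \emph{rare} with probability $\delta$, and then drawing its stratum from $\mu_1$ if it is rare and from $\mu_0$ otherwise. The matrix $\Pi$ is rational, so the group $G=\Pi\LL/\LL_0$ is finite. The class of $\Pi\Lambda_n$ in $G$ changes only at rare units. The classes $[x]$ of $\Pi\phi(x)$ with $\mu_1(x)>0$ generate $G$.

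{\sl Step 1.} Let $\pi_\delta$ be the invariant law of $\Lambda_n$ under $\mu_\delta$, and let $P_1$ be the kernel for a rare unit. For $a\in G$, stationarity gives $\pi_\delta(a)=(1-\delta)\pi_\delta(a)+\delta(\pi_\delta P_1)(a)$. Therefore
$$\pi_\delta(a)=(\pi_\delta P_1)(a)\ge(1-\rho)\mu_1(x)\,\pi_\delta(a\pm[x]).$$
So every class has probability at least $c$, uniformly in $\delta$.

The drift in \eqref{eq:quad} has mean zero under $\pi_\delta$. Hence $\Ex_{\pi_\delta}\|\Pi\Lambda\|\le C$ for $\delta\le1/2$. It follows that there is a finite set $B\subset\Pi y+\LL_0$ with $\pi_\delta(\Pi\Lambda\in B)\ge c$ for all $\delta\le1/2$.

{\sl Step 2.} We use the martingale representation of \citet{HuZhang2020} and \citet{Zhang2023}. The function $g(\Lambda)=\Ex[b_\Lambda(X)m(X)]$ is odd and $\pi_\delta$ is symmetric, so $\pi_\delta g=0$. Lemma \ref{lem:markov}, applied with $V^{1/2}$, gives a solution $h\in L^2(\pi_\delta)$ of $h-Ph=g$. Under $\pi_\delta$,
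$$M_n=S_n(m)+h(\Lambda_n)-h(\Lambda_0)$$
is a martingale with stationary increments. The martingale central limit theorem identifies their variance with $\vec\sigma_m^2$.

On the event $\Lambda_n=\Lambda_0$ we have $M_n=S_n(m)$. Restricting further to paths without rare units, we get
$$
n\vec\sigma_m^2=\Ex_{\pi_\delta}M_n^2\ge(1-\delta)^n\,\pi_\delta(\Pi\Lambda\in B)\,\min_{z\in B}\Ex^0_z\big[S_n(m)^2\,1\{\Pi\Lambda_n=z\}\big],
$$
where $\Ex_z^0$ refers to the $\mu_0$-chain started at $z$. Along even $n$, its return probability has a positive limit, while $S_n(m)/n\to J(y)$. So the minimum is at least $cn^2$ for large even $n$. Taking $n=2\lceil1/\delta\rceil$ proves \eqref{eq:infl}.

{\sl Step 3.} Write the class of $\Pi y$ as $\sum_{j=1}^ks_j[x^j]$ with $s_j=\pm1$ and $\mu_1(x^j)>0$. Let $\delta=1/n$ and fix $\kappa\in(0,1)$. With probability tending to $e^{-1}\kappa^k/k!$, there are exactly $k$ rare units among the first $n$, and all arrive by time $\lfloor\kappa n\rfloor$. Condition on their positions.

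The other units satisfy the drift inequality of Lemma \ref{lem:drift} for $V(\Pi\Lambda)$, and a rare unit multiplies this function by a bounded factor. Thus its conditional mean is at most $C$ at all times up to $n$. Also $\|\Lambda_n-\Pi\Lambda_n\|\le k\sqrt K$, so $D_n$ is conditionally tight.

With conditional probability at least $c$, the rare units have the strata $x^j$ and the signs $s_j$. Hence, with conditional probability at least $c/2$, $\Pi\Lambda_{\lfloor\kappa n\rfloor}$ lies in a fixed finite subset of $\Pi y+\LL_0$. Given this, the ergodic theorem shows that
$$|S_n(m)|\ge(1-\kappa)n|J(y)|/2-\kappa n\max|m|$$
with probability tending to one. A small $\kappa$ gives \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inflation}(i)]
Consider Example \ref{ex:six}. With $e_{k,l}$ denoting the coordinate vectors, define two points of $\LL$ by
$$y=M(e_{1,1}+e_{1,2}-2e_{1,3}),\qquad y'=M(e_{1,1}-e_{1,3}+e_{K,1}-e_{K,3}).$$
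While only the strata $x^{ij}$ arrive, the displacement of $\Lambda$ is described by the row and column imbalances of a $2\times2$ table. Let $t_{ij}$ be the imbalance of row $i$ plus that of column $j$. The values of $s(x^{ij})/M$, in the order $11,12,21,22$, are
\begin{align*}
&3t_{11}+1,\quad3t_{12}+1,\quad3t_{21}+1,\quad3t_{22}+1&&\text{starting from }y,\\
&3t_{11}+2,\quad3t_{12}+1,\quad3t_{21}+1,\quad3t_{22}&&\text{starting from }y'.
\end{align*}

First let $\ell=\ell_\rho$ and give $x^{22}$ mass zero. Since $\sgn(3t+1)=\sgn(3t+2)$ for integers $t$, the two displacement chains have the same kernel. So they have the same invariant law $\pi$, which charges every state. The stationary means of $b(x^{22})$ are
$$-\beta\,\pi[\sgn(3t_{22}+1)]\qquad\text{and}\qquad-\beta\,\pi[\sgn(3t_{22})].$$
They differ by $\beta\pi(t_{22}=0)>0$, so one of them is non-zero.

Because $\phi(x^{22})=\phi(x^{12})+\phi(x^{21})-\phi(x^{11})$, giving $x^{22}$ a positive mass does not change the state space. By Lemma \ref{lem:markov}, the mean stays non-zero when this mass is small. It also stays non-zero when $\ell_\rho(\cdot)$ is replaced by $\ell(4M\,\cdot)$ with $M$ large. Then $J(y)\ne0$ or $J(y')\ne0$, and Lemma \ref{lem:rare} applies.
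\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inflation}(ii)]
Let $\mu_0$ and $\mu_1$ be the laws with $\delta=0$ and $\delta=1$. Take $m$ as in Example \ref{ex:two} and $y=\phi(1,3)$, and write $J(\rho,p,q)$ for $J(y)$. Define the heights $a_i=D(1,i)$ and $b_j=-D(2,j)$ for $i,j\in\{1,2\}$. Under $\mu_0$, started at $y$, they sum to $1$.

We first take $\rho=1$. A unit in stratum $(i,j)$ then moves one particle from the larger of $a_i,b_j$ to the smaller, with a fair coin in case of a tie. This is the greedy edge orientation process \citep{Ajtai1998} on a cycle of length four.

{\sl Step 1.} A move across a difference of at least two reduces the sum of the squared heights. If no such move exists, the total $1$ forces one height to be $1$ and the others $0$. These four states communicate. So $(1,0,0,0)$ is accessible from every state, and Lemma \ref{lem:markov} applies at $\rho=1$ as well. Hence $J$ is real analytic at every point of $(1/2,1]\times(0,1)^2$.

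Let $(d_0,\ldots,d_4)=(0,2,3,3,1)$. Let $H$ be the finite set of states in which any $j$ heights sum to at most $d_j$, for all $j$. If a set of $j$ heights attains this bound, where $1\le j\le3$, each height in it is at least $d_j-d_{j-1}$. Each other height is at most $d_{j+1}-d_j$, which is strictly smaller. So no particle can enter the set. Thus $H$ is closed when $\rho=1$, and it carries the invariant law for all $p$ and $q$.

{\sl Step 2.} Take $q=t$ and $p=t^2$, and let $\pi$ be a limit point of the invariant laws as $t\to0$. The strata $11,12,21,22$ have probabilities asymptotic to $1,t,t^2,t^3$. Let $P_{ij}$ be the kernel for stratum $(i,j)$. Dividing the stationarity equation by $1$, $t$ and $t^2$ gives
\begin{align*}
\pi(P_{11}f-f)&=0\quad\text{for all }f,\\
\pi(P_{12}f-f)&=0\quad\text{for }f=f(a_2,b_2),\\
\pi(P_{21}f-f)&=0\quad\text{for }f=f(a_2).
\end{align*}
These are the stationarity equations of three nested birth and death chains, each with a single closed class.

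By the first equation, given $(a_2,b_2)$, the heights $a_1$ and $b_1$ have the same law. If $N=a_1+b_1$ is odd, it is uniform on $(N\pm1)/2$. If $N$ is even, it is $(\frac14,\frac12,\frac14)$ on $N/2-1,N/2,N/2+1$.

By the second equation, given $a_2$, the height $b_2$ has the invariant law of the chain that moves up with probability $(1+\Ex[\sgn(a_1-b_2)\mid a_2,b_2])/2$ and down otherwise. For $a_2=0$ and $b_2=-1,0,1,2$ these probabilities are $1,\frac34,\frac18,0$. This gives the first row below, and averaging the laws of $b_1$ given $b_2$ gives the second.
$$
\begin{array}{c|cccc}
z&-1&0&1&2\\\hline
248\,\pi(b_2=z\mid a_2=0)&28&112&96&12\\
248\,\pi(b_1=z\mid a_2=0)&30&117&94&7
\end{array}
$$
For $a_2=1$, the same calculation gives $(\frac14,\frac12,\frac14)$ on $-1,0,1$ for both $b_1$ and $b_2$. The other cases follow by negating the three heights $a_1,b_1,b_2$ and by adding a common integer to them. In particular, the laws for $a_2=-1$ are the images of those in the table under $z\mapsto1-z$. Therefore:
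$$
\begin{array}{c|ccccc}
a_2&\le-2&-1&0&1&\ge2\\\hline
248\,\Ex[\sgn(b_1-a_2)\mid a_2]&248&241&71&-186&-248\\
248\,\Ex[\sgn(b_2-a_2)\mid a_2]&248&236&80&-186&-248
\end{array}
$$

By the third equation, $a_2$ has the invariant law of the chain with steps $\pm1$ and mean step $\Ex[\sgn(b_1-a_2)\mid a_2]$. Hence $\pi[\sgn(b_1-a_2)]=0$, and detailed balance gives $177\,\pi(a_2=0)=489\,\pi(a_2=-1)>0$. It follows that
$$
\lim_{t\to0}\frac{J(1,t^2,t)}{t^3}=\pi[\sgn(b_2-a_2)]=\frac{9\,\pi(a_2=0)-5\,\pi(a_2=-1)}{248}>0 .
$$

{\sl Step 3.} Fix $(p_0,q_0)$ with $J(1,p_0,q_0)\ne0$. By analyticity, $J(\cdot,p_0,q_0)$ has finitely many zeros in each interval $[\rho_0,1]$ with $\rho_0>1/2$. For every other $\rho$, the analytic function $J(\rho,\cdot,\cdot)$ is not identically zero, so it is non-zero almost everywhere. Lemma \ref{lem:rare} completes the proof.
\end{proof}

\subsection{Proofs for Equally Likely Strata}

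Let $\mu$ be uniform, and allow $m$ to be complex. Put
$$g_t(m)=\sum_x\mu(x)b_{\Lambda_t}(x)m(x),\qquad A_n(m)=\sum_{t<n}g_t(m).$$
Then $M_n(m)=S_n(m)-A_n(m)$ is a martingale, and its increments have conditional variances $\|m\|_\mu^2-|g_t(m)|^2$. The task is to bound $A_n(m)$. We do this by a reflection argument, which needs no estimate of a mixing time.

Write $x=(x_1,x')$, and define the following functions of the state:
$$U=D(1,1)-D(1,2),\qquad \Delta(x')=b(1,x')-b(2,x'),\qquad I=\Ex_{X'}|\Delta(X')|/L_1 .$$
The function $s\mapsto|s+1|^r-|s-1|^r$ is non-decreasing. So $U\Delta(x')\le0$ for every $x'$, and $\Delta\equiv0$ when $U=0$. The drift of $U$ is therefore $-I\sgn U$.

\begin{lemma}\label{lem:reflect}
Let $G$ be a function of the state with values in a finite-dimensional Hilbert space. Suppose that $G$ changes sign when $D(1,1)$ and $D(1,2)$ are interchanged, and that $\|G\|\le aI$ for a constant $a$. Then
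$$\Ex\Big\|\sum_{t<n}G_t\Big\|^2\le2a\sum_{t<n}\Ex\big[|U_t|\,\|G_t\|\big]\le\frac{2a^2n}{L_1},$$
where the subscript $t$ denotes evaluation at $\Lambda_t$.
\end{lemma}

\begin{proof}
Fix $s<n$, and let $\zeta$ be the first time $t\ge s$ with $U_t=0$. The kernel commutes with the interchange, and the state at time $\zeta$ is fixed by it. So the terms $G_t$ with $t\ge\zeta$ have conditional mean zero. Before time $\zeta$, the drift of $|U_t|$ is $-I_t$, because $U$ changes by at most one in each step. Hence
$$
\Big\|\Ex\Big[\sum_{s\le t<n}G_t\,\Big|\,\Lambda_s\Big]\Big\|\le a\,\Ex\Big[\sum_{s\le t<n\wedge\zeta}I_t\,\Big|\,\Lambda_s\Big]\le a|U_s| .
$$
The first inequality follows from $\|\sum_tG_t\|^2\le2\sum_s\operatorname{Re}\langle G_s,\sum_{t\ge s}G_t\rangle$. The second follows from
$$0\le\Ex U_n^2=2n/L_1-2\sum_{t<n}\Ex\big[|U_t|I_t\big].\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
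{\sl Step 1.} As observed by \citet{JGK2022}, the law of the procedure is invariant under permutations of the levels of each factor. Consider the Hermitian forms $\Ex|S_n(m)|^2$, $\Ex|A_n(m)|^2$ and $\Ex|g_t(m)|^2$. By invariance under cyclic shifts, they are diagonal in the basis of characters $\chi=\prod_k\omega_k^{u_k}$, where $\omega_k(x)=e^{2\pi\mathrm ix_k/L_k}$.

A matrix that is invariant under all permutations is a multiple of the identity on the vectors with sum zero. So on a function $f(x_1)\chi'(x')$, where $f$ has mean zero and $\chi'$ is a character, each form equals $\|f\|_\mu^2$ times its value on $\omega_1\chi'$. From now on, $f=1\{x_1=1\}-1\{x_1=2\}$. Then
$$\|f\|_\mu^2=2/L_1,\qquad g_t(f\chi')=\Ex_{X'}[\Delta_t(X')\chi'(X')]/L_1 .$$

Lemma \ref{lem:reflect} with $a=1$ gives $\Ex|A_n(f\chi')|^2\le2n/L_1$. Any factor can play the role of the first, so $\Ex|A_n(\chi)|^2\le n$ for every non-constant character. For $m$ with mean zero, both $A_n(m)$ and $M_n(m)$ thus have second moment at most $n\|m\|_\mu^2$. This proves (i).

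{\sl Step 2.} In the rest of the proof we work in the setting of (ii), and constants depend only on $\ell$ and $L$. We show that
\begin{equation}\label{eq:K2}
\sup_n\Ex\|\Lambda_n\|^2\le CK^2 .
\end{equation}
For a fixed state, $s(X)$ is a constant plus a sum of independent centered variables. The fourth moment of each is at most $L$ times its squared variance. Hence $\Ex s^4\le C(\Ex s^2)^2$, and H\"older's inequality gives $\Ex|s|\ge c(\Ex s^2)^{1/2}$. Also
$$\Ex s^2=\|\Lambda\|^2/L+K(K-1)D^2/L^2\ge\|\Lambda\|^2/L .$$

By \eqref{eq:quad} and concavity, $N=(K^2+\|\Lambda\|^2)^{1/2}$ has drift at most $CK/N-c_0$, where $0<c_0\le1$. Its increments are at most $\sqrt K$ in size. With $\lambda=c_0/(2K)$ we obtain
$$Pe^{\lambda N}\le e^{\lambda N}\big(1+\lambda(CK/N-c_0/2)\big)\le(1-c_0\lambda/4)e^{\lambda N}+C\lambda .$$
So $\Ex e^{\lambda N}\le C$ at all times, and \eqref{eq:K2} follows.

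If $\chi$ depends at most on factor $k$, then $|S_n(\chi)|^2\le L\sum_lD_n(k,l)^2$. The factors are exchangeable, so \eqref{eq:K2} and Step 1 give
\begin{equation}\label{eq:add}
\Ex S_n(m-m^\perp)^2\le CK\|m-m^\perp\|_\mu^2 .
\end{equation}

{\sl Step 3.} The \emph{degree} of a character is the number of factors it depends on. By Step 1 and exchangeability, each of the three forms takes the same value on all characters of a given degree $d$. Let $d\ge2$, and exclude the case $d=K$, $L=2$. Choose a character $\chi_0$ and functions $\xi_j$, $j\in\mathcal J$, from a row of the following table that applies.
$$
\begin{array}{l|lll}
&\chi_0&\xi_j&\mathcal J\\\hline
d\le K/2+1&\omega_2\cdots\omega_{d-1}&\omega_j&\{d,\ldots,K\}\\
K/2<d<K&\omega_2\cdots\omega_{d+1}&\overline\omega_j&\{2,\ldots,d+1\}\\
d=K,\ L\ge3&\omega_2\cdots\omega_K&\omega_j&\{2,\ldots,K\}
\end{array}
$$
The characters $\omega_1\chi_0\xi_j$ are distinct and have degree $d$, and $|\mathcal J|\ge K/2$. Since $|b|\le1$, Parseval's identity shows that $\Ex|g_t(\chi)|^2\le2/K$ for every $\chi$ of degree $d$. Hence
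\begin{equation}\label{eq:g}
\Ex g_t(m^\perp)^2\le2\|m^\perp\|_\mu^2/K .
\end{equation}

{\sl Step 4.} Let $G_t=(g_t(f\chi_0\xi_j))_{j\in\mathcal J}$. We use the level-1 inequality of Boolean analysis \citep[see][]{ODonnell2014}, in the following form. If $|h|\le1$ and $\Ex|h|=v>0$, then
$$\Big(\sum_j|\Ex h\xi_j|^2\Big)^{1/2}\le4v\sqrt{\log(e/v)} .$$
Indeed, if $\Xi=\sum_ju_j\xi_j$ with $\sum_j|u_j|^2=1$, Hoeffding's inequality for the real and imaginary parts gives $\Prob(|\Xi|>z)\le4e^{-z^2/4}$. So $\Ex|h\Xi|\le vz+(8/z)e^{-z^2/4}$, and one takes $z=2\sqrt{\log(e/v)}$.

Apply this with $h=\Delta\chi_0/2$ and $v=LI/2\ge I$. It gives $\|G\|\le4I\sqrt{\log(e/I)}$. Trivially we also have $\|G\|\le\sqrt K\,I$.

The function $I$ is unchanged by the interchange. So Lemma \ref{lem:reflect} applies to $G1\{I\ge K^{-2}\}$ with $a^2=16\log(eK^2)$, and to $G1\{I<K^{-2}\}$ with $a^2=K$. Using its last bound for the former and its first bound for the latter, and then \eqref{eq:K2}, we get
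$$
\Ex\Big\|\sum_{t<n}G_t\Big\|^2\le Cn\log K+\frac4K\sum_{t<n}\Ex|U_t|\le Cn\log K .
$$
The left side equals $(2|\mathcal J|/L)\,\Ex|A_n(\chi)|^2$ for any $\chi$ of degree $d$. Therefore
\begin{equation}\label{eq:A}
\Ex A_n(m^\perp)^2\le Cn\,\frac{\log K}K\,\|m^\perp\|_\mu^2 .
\end{equation}

{\sl Step 5.} Write $S_n(m)=M_n(m^\perp)+A_n(m^\perp)+S_n(m-m^\perp)$. By \eqref{eq:g}, $\Ex M_n(m^\perp)^2$ lies between $(1-2/K)n\|m^\perp\|_\mu^2$ and $n\|m^\perp\|_\mu^2$. Together with \eqref{eq:add} and \eqref{eq:A}, this proves (ii).

Under the conditions of (iii), the last two terms are $o(\sqrt n)$ in $L^2$. By \eqref{eq:g}, the average conditional variance of the martingale increments tends to $\sigma^2$ in $L^1$. The Lindeberg condition follows from the uniform integrability and the bound $|g_t(m_n^\perp)|\le\|m_n^\perp\|_\mu$. The martingale central limit theorem gives (iii).
\end{proof}

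\subsection{Proofs of the Properties of the Tests}

\begin{proof}[Proof of Theorem \ref{thm:test}]
We may take $\tau=0$. Let $N_1$ and $N_0$ be the group sizes and $\overline Y$ the overall mean. Then
$$\widehat\tau_n=\frac{n}{2N_1N_0}\sum_{i=1}^n\eps_i(Y_i-\overline Y),\qquad\text{so}\qquad
|\widehat\tau_n|\ge\frac2n\big|S_n(m)-D_n\Ex m(X)\big|-o_P(1).$$
The remainder is uniform in $\mu$ for bounded $m$.

In (i), put $p=\Ex m(X)\in(0,1)$. Then $S_n(m)-pD_n=(1-p)D_n(3,1)-pD_n(3,2)$. Divided by $n$, this has a positive limit on the event of Theorem \ref{thm:range}.

In (ii), the statement on $\widehat\tau_n$ follows from \eqref{eq:linear}. Since $\|\widetilde m\|_\mu\le1$, the variance in \eqref{eq:test} tends to infinity by \eqref{eq:infl}, and so $\alpha_\infty\to1$.

In (iii), $\vec\sigma_m^2=\vec\sigma_{\widetilde m}^2\le4\|\widetilde m\|_\mu^2$ by \eqref{eq:clt} and Theorem \ref{thm:uniform}(i). So the variance in \eqref{eq:test} is at most $4$. When all main effects are fitted, $\widetilde m=m^\perp$, and this variance is $1+O(\sqrt{\log K/K})$ by \eqref{eq:manyK}.
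\end{proof}

\end{document}
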